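\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{{\bf P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\OO}{{\cal O}}
\newcommand{\head}[1]{\bigskip\bigskip\centerline{\bf #1}\nopagebreak\smallskip}
\newcommand{\no}[1]{\bigskip{\bf (#1)}}
\begin{document}

\centerline{\sc MINIMAL SECTIONS OF ARBITRARY STANDARD}
\centerline{\sc CONIC BUNDLES OVER THE PLANE}

\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $p:X\to\PP^2$ be any standard conic bundle with non-empty
discriminant $\Delta$. We prove that, for a general plane curve $C$ of
any degree, every section of the surface $p^{-1}(C)$ has non-special
normal bundle. This removes the hypotheses on $X$ and on the degree from
Iliev's theorem on minimal sections, and extends it to all sections.
When $\Delta$ is smooth of degree at least 4, we also decide which of
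Iliev's two families of minimal sections parameterizes the theta divisor
of the intermediate jacobian $J(X)$. It is the family of isolated sections
if and only if $\frac12(-K_X)^3+\dim J(X)$ is even. In both cases we
compute the degrees and genera which describe the general fibers of the
two Abel--Jacobi maps.
\end{abstract}

\head{Preliminaries}

We work over $\CC$. A {\it standard conic bundle} over the plane is a
morphism $p:X\to\PP^2$ from a smooth projective threefold such that
all fibers are conics and the preimage of every irreducible curve is
irreducible. We always assume that its discriminant curve $\Delta$ is
non-empty, and put $d=\deg\Delta$.

Let $C$ be a smooth plane curve of degree $k$ and genus
$g=(k-1)(k-2)/2$, transverse to $\Delta$. The surface $S_C=p^{-1}(C)$
has $kd$ singular fibers, each a pair of lines. A choice $L$ of one line
in every pair defines a ruled surface $S(L)\to C$, obtained by
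contracting the other lines. The least self-intersection of a section
of $S(L)$ is its {\it invariant} $e(L)$. The sections which attain it
are called {\it minimal}.

Iliev [I] introduced these sections in order to parameterize the
intermediate jacobian $(J(X),\Theta)$ by curves on $X$. He considers a
general $X$ with smooth $\Delta$, and assumes that the isolated minimal
sections over lines sweep out $X$. His results are as follows (we use the
numbering of the arXiv version).

For $k<d$ and general $C$, the invariant $e(L)$ is $g-1$ or $g$
[I, (2.4)]. For $k=d-3$, the minimal sections of these two types form
two families ${\cal C}_-$ and ${\cal C}_+$. The Abel--Jacobi map sends
one of them onto a translate of $\Theta$, and the other onto $J(X)$
[I, (4.4)]. For $d\ge7$ the fibers are identified with certain sets of
secant spaces, whose degree and genus are not computed [I, (5.8)].

This leaves two questions.

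\smallskip
{\bf (*)} {\it Do the sections over a general curve behave as on a
general ruled surface, for every $X$ and every $k$?}

\smallskip
{\bf (**)} {\it Which invariant of $X$ decides whether ${\cal C}_+$ or
${\cal C}_-$ parameterizes $\Theta$?}

\smallskip
In [I] the choice between ${\cal C}_+$ and ${\cal C}_-$ is made for six
threefolds, by a separate geometric argument for each. The case of the
cubic threefold was taken up again in [IM] and [B2]. We answer both
questions.

\medskip
{\bf Theorem A.} {\sl Let $p:X\to\PP^2$ be any standard conic bundle
with $\Delta\ne\emptyset$, possibly singular. Let $k\ge1$, and let $C$
be a general plane curve of degree $k$. Then
$H^1(\Gamma,N_{\Gamma/S_C})=0$ for every section $\Gamma$ of $S_C\to C$.

For every $L$, either $e(L)=g-1$ and $S(L)$ has exactly $2^g$ minimal
sections, or $e(L)=g$ and the minimal sections form a smooth connected
curve of genus $2^g(g-1)+1$.}

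\medskip
{\bf Theorem B.} {\sl Assume in addition that $\Delta$ is smooth and
$d\ge4$. If
$$\textstyle\frac12(-K_X)^3+\dim J(X)$$
is even, then ${\cal C}_-$ dominates a translate of $\Theta$ and
${\cal C}_+$ dominates $J(X)$. If this number is odd, then ${\cal C}_+$
dominates a translate of $\Theta$, and ${\cal C}_-\to J(X)$ is dominant
of degree $2^{(d-4)(d-5)/2}$.}

\medskip
In Laumon's terminology [Lau], Theorem A implies that all the $S(L)$
come from very stable bundles. For $k=1,2$ it is an analogue of the
Grauert--M\"ulich theorem and of its version for conics (see [Vi]).
For $k\ge5$ the surfaces $S(L)$ never have general moduli, even among ruled
surfaces over plane curves. Indeed, they depend on at most $\dim|\OO(k)|$
parameters, instead of $\dim|\OO(k)|-8+3g-3$. Thus Theorem A does
not follow from the theory of general ruled surfaces.

\head{0. Structure of the paper.}

Section 1 fixes the notation. In section 2 we state the vanishing
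in Theorem A as Theorem (2.1), and deduce the rest of Theorem A from it.
The numbers $2^g$ and $2^g(g-1)+1$ are the classical ones for general
ruled surfaces (C.~Segre, Ghione; see [Gh], [CCFM]).

Section 3 contains the proof of (2.1). We differentiate a special section
with respect to the coefficients of the equation of $C$, and obtain a
polynomial 1-form of degree at most $k-3$. The main step, Lemma (3.3),
forces this form to be integrable off the curve as well. Its leaves
extend the section to a formal neighborhood of $C$. We show that the
extension is a rational section of $p$, which is impossible.

In section 4 we compute the parity of the divisor which a section
defines on the double cover of $\Delta$. Section 5 proves Theorem B,
together with a description of the fibers (Theorem (5.2)). Section 6
gives examples.

We borrow the following techniques. The use of the kernel bundle and of
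vector fields on the universal hypersurface comes from Green [Gr] and
Voisin [Vo]. The counting argument in (3.7) is the standard algebraicity
argument of Hartshorne [H] and Bost [Bo]. In (3.8) we use the positivity
of branched covers of the plane (cf. [La1]), and the extension of forms
by contraction with vector fields (cf. [GKK]). Parities of $h^0$ are
computed by skew forms as in [M1]. For the forms on cohomology
attached to symmetric resolutions see [EPW] and [K].

\head{1. The surfaces $S_C$ and their sections.}

{\bf (1.1)} {\it Notation.}

Let $U_k\subset|\OO_{\PP^2}(k)|$ be the open set of smooth curves
transverse to $\Delta$. For $C\in U_k$ the surface $S_C$ is smooth, so
every section $\Gamma\subset S_C$ lies in the smooth locus of $p$. Write
$$N_\Gamma=N_{\Gamma/S_C}=\omega_{X/\PP^2}^{-1}|_\Gamma,\qquad
\Gamma^2=\deg N_\Gamma=-K_X\cdot\Gamma-3k .$$
Call $\Gamma$ {\it special} if $H^1(N_\Gamma)\ne0$.

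The section $\Gamma$ meets exactly one line in each singular fiber.
We denote this choice of lines by $L(\Gamma)$. The sections of $S_C$
correspond bijectively to those of any $S(L)$. The image of $\Gamma$ in
$S(L)$ has normal bundle $N_\Gamma(Z)$, where $Z$ is the sum of the points
at which $L$ and $L(\Gamma)$ differ.

\no{1.2} {\bf Lemma.} {\sl
{\rm (i)} The map $p$ has no rational section.

{\rm (ii)} An irreducible family of sections $\Gamma$, such that the
curves $p(\Gamma)$ are dense in $U_k$, sweeps out a dense subset of $X$.}

\smallskip
{\bf Proof.} (i) Let $l+\bar l$ be the fiber over a general point of a
component of $\Delta$. The preimage of that component is irreducible, so
$l$ and $\bar l$ are algebraically equivalent. Hence every divisor has
even degree on the fibers.

(ii) Otherwise the family lies on an irreducible surface $Y$ dominating
$\PP^2$. By (i), $Y\to\PP^2$ has degree at least 2. By Bertini's theorem
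the preimage in $Y$ of a general $C$ is irreducible, so it contains no
section over $C$. {\bf q.e.d.}

\smallskip
In particular, the sweeping hypothesis of [I, (2.4)] is always satisfied.

\head{2. The sections over a general plane curve.}

{\bf (2.1)} {\bf Theorem.} {\sl For every $k\ge1$ there is a dense open
set $U\subset U_k$ such that $S_C$ has no special section for $C\in U$.}

\smallskip
The proof uses the assumptions ``standard'' and ``$\Delta\ne\emptyset$''
only through (1.2)(i). This condition is necessary. A rational section
would give sections over general curves with $\Gamma^2$ linear in $k$,
and these are special for large $k$.

\no{2.2} {\bf Lemma} (cf. [Gh], [CCFM]). {\sl Let $S$ be a ruled surface
over a curve $C$ of genus $g$, with no special section. Then its invariant
$e$ is $g-1$ or $g$. The scheme $Q$ of minimal sections consists of $2^g$
reduced points in the first case. It is a smooth connected projective
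curve of genus $2^g(g-1)+1$ in the second.}

\smallskip
{\bf Proof.} Riemann--Roch gives $e\ge g-1$, and Nagata's theorem [N]
gives $e\le g$. The scheme $Q$ is smooth of dimension $e+1-g$.

Write $S=\PP(E)$. Let $J$ be the component of ${\rm Pic}\,C$ containing
the line subbundles of $E$ of maximal degree, and let $\theta$ be its
theta class. For a reduced divisor $Z$ of large degree, the evaluation maps
$$H^0(E\otimes\Lambda^{-1}(Z))\to E\otimes\Lambda^{-1}(Z)|_Z,
\qquad \Lambda\in J,$$
form a map of vector bundles $G\to G'$ on $J$. With a normalized
Poincar\'e bundle, $G'$ is a sum of numerically trivial line bundles,
${\rm rk}\,G'-{\rm rk}\,G=2g-2-e$, and $c(G'-G)=\exp(2\theta)$.

The scheme $Q$ is the zero scheme of $\OO(-1)\to G'$ in the bundle
$\PP(G)$ of lines, and it has the expected dimension. Put
$h=c_1(\OO(1))$. Then $h^i[Q]$ pushes forward to $c_{2g-1-e+i}(G'-G)$.
For $e=g-1$ this gives $\deg Q=2^g$. For $e=g$, adjunction gives
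$$\deg K_Q=(2\theta+(g-2)h)\cdot Q=2^gg+2^g(g-2).$$

It remains to prove connectedness for $e=g$. Embed $E$ in a sum of two
line bundles. This makes $G$ a subbundle of a sum of two Picard bundles,
whose duals are ample [FL]. So $G^*\otimes G'$ is ample. By the theorem of
Fulton and Lazarsfeld [FL], the degeneracy locus of $G\to G'$ is connected,
since its expected dimension is 1. The curve $Q$ maps onto this locus
with projective spaces as fibers, hence is connected. {\bf q.e.d.}

\no{2.3} {\bf Corollary.} {\sl Let $C\in U$. For every $L$, one of the
following holds.

{\rm (i)} $e(L)=g-1$. There are exactly $2^g$ minimal sections of $S(L)$,
and they are the sections $\Gamma$ with $L(\Gamma)=L$ and $\Gamma^2=g-1$.

{\rm (ii)} $e(L)=g$. The minimal sections of $S(L)$ form a smooth
connected curve $Q_L$ of genus $2^g(g-1)+1$. The sections $\Gamma$ with
$L(\Gamma)=L$ and $\Gamma^2=g$ form a dense open subset of $Q_L$.}

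\smallskip
{\bf Proof.} By (1.1) and (2.1), Lemma (2.2) applies to every $S(L)$.
If $\Gamma$ is minimal on $S(L)$ and $L(\Gamma)\ne L$, then
$g-1\le\Gamma^2<e(L)$. In case (i) this is impossible. In case (ii) it
forces $\Gamma^2=g-1$, and by (i) there are only finitely many such
sections of $S_C$. {\bf q.e.d.}

\smallskip
Together, (2.1) and (2.3) give Theorem A.

\head{3. Proof of Theorem (2.1).}

{\bf (3.1)} {\it The generic curve.}

Suppose that (2.1) fails for some $k$. A special section has
$\Gamma^2\le2g-2$. Its degree with respect to an ample divisor of the form
$-K_X+p^*\OO(b)$ is therefore bounded. So the pairs $(C,\Gamma)$ with
$\Gamma$ special form a scheme of finite type over $U_k$, and by our
assumption this scheme dominates $U_k$.

Let $f_0,\dots,f_\nu$ be a basis of $V=H^0(\PP^2,\OO(k))$, and let
$F=\sum a_if_i$ with indeterminates $a_i$. For a suitable finite
extension $\KK$ of $\CC(a_0,\dots,a_\nu)$, the curve
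$$C=\{F=0\}\subset P:=\PP^2_\KK$$
has a special section. This means that there is a morphism
$\sigma:C\to X$ over $\PP^2$, with image in the smooth locus of $p$, such
that $N=\sigma^*\omega^{-1}_{X/\PP^2}$ admits a non-zero map
$$N\to\omega_C=\OO_C(k-3).\eqno(1)$$
In this section $C$ always denotes this curve over $\KK$.

Identify $f_i\in V$ with the derivation $\partial/\partial a_i$ of $\KK$.
Then $V\otimes\OO_P$ is the relative tangent sheaf of $P\to\PP^2$. Let
$\delta$ be the relative exterior differential. It differentiates the
coefficients of a polynomial, and treats the coordinates of the plane as
constants. The 1-form
$$\varphi=\delta F:\ V\otimes\OO_P\to\OO_P(k)$$
is the evaluation map. Put $M=\ker\varphi$. Then $M_C=M|_C$ is the
relative tangent sheaf of $C\to\PP^2$. For $r\ge1$ we have the exact
sequence
$$0\to\textstyle\bigwedge^{r-1}M^*(-k)\to\bigwedge^rV^*\otimes\OO_P
\to\bigwedge^rM^*\to0.\eqno(2)$$
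In local computations we use a standard affine chart of $\PP^2$, with
coordinates $x,y$, to trivialize the sheaves $\OO(a)$.

\no{3.2} {\bf Lemma.} {\sl The sheaves $(\bigwedge^rM)(r)$ are globally
generated. If $r\ge1$ and $a+r\le k-2$, then every map
$\bigwedge^rM_C\to\OO_C(a)$ is the restriction of an element of
$\bigwedge^rV^*\otimes H^0(\OO_P(a))$.}

\smallskip
{\bf Proof.} We have $H^1(M)=H^2(M(-1))=0$, so $M$ is 1-regular.
Hence $\bigwedge^rM$ is $r$-regular [La2, 1.8], which gives the first
claim. It also gives $H^1((\bigwedge^rM)(i))=0$ for $i\ge r-1$.
Since $k-a-3\ge r-1$, Serre duality yields
$$H^1(P,\textstyle\bigwedge^rM^*(a-k))=0,\qquad
H^1(P,\bigwedge^{r-1}M^*(a-k))=0 .$$
By the first vanishing the given map extends from $C$ to $P$. By the
second and by (2) it then extends from $M$ to $V\otimes\OO_P$.
{\bf q.e.d.}

\no{3.3} {\bf Lemma.} {\sl Let ${\cal K}_0\subset M_C$ be a subbundle of
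corank $r_0\ge1$. Assume that ${\cal Q}_0=(V\otimes\OO_C)/{\cal K}_0$ is a
subsheaf of a direct sum of copies of $\OO_C(k-1)$. If
$a_0+r_0\le k-2$, then every map $\det(M_C/{\cal K}_0)\to\OO_C(a_0)$ is
zero.}

\smallskip
{\bf Proof.} Consider all triples $({\cal K},a,s)$, where
${\cal K}\subset{\cal K}_0$ is a subbundle and
$$s:\det(M_C/{\cal K})\to\OO_C(a)$$
is non-zero. Let $r\ge r_0$ be the corank of ${\cal K}$ in $M_C$. Since
$(\bigwedge^rM)(r)$ is globally generated, $a+r\ge0$. Choose a triple
with $a+r$ minimal. If the lemma is false, then $a+r\le k-2$.

Regard $s$ as an $r$-form on $M_C$. By (3.2) it extends to an $r$-form
$\tilde s$ on $V\otimes\OO_C$ with values in $\OO_C(a)$. If $v$ is a local
section of ${\cal K}$, then the contraction $\iota_v\tilde s$ vanishes on
$M_C$. By (2), contraction therefore defines a map
$${\cal K}\to\textstyle\bigwedge^{r-2}M_C^*(a-k),\eqno(3)$$
whose target is zero if $r=1$.

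Suppose that (3) is non-zero. Pairing it with a suitable global section
of $(\bigwedge^{r-2}M_C)(r-2)$, we get a non-zero map
$${\cal K}\to\OO_C(b),\qquad b=a+r-k-2\le-4 .$$
Its kernel ${\cal K}'$ is a subbundle of corank $r+1$ in $M_C$, and
$\det(M_C/{\cal K}')$ has a non-zero map to $\OO_C(a+b)$. Since
$(a+b)+(r+1)<a+r$, this contradicts minimality.

Thus (3) is zero, and $\tilde s$ descends to an $r$-form on the bundle
${\cal Q}=(V\otimes\OO_C)/{\cal K}$ of rank $r+1$. Equivalently,
$\tilde s$ is a section of ${\cal Q}\otimes(\det{\cal Q})^{-1}(a)$.
The map $\varphi:{\cal Q}\to\OO_C(k)$ sends this section to $\pm s\ne0$.
Since $\varphi$ factors through ${\cal Q}_0$, the image of $\tilde s$ in
${\cal Q}_0\otimes(\det{\cal Q})^{-1}(a)$ is non-zero. By the hypothesis on
${\cal Q}_0$ we obtain a non-zero section of
$$(\det{\cal Q})^{-1}(a+k-1)=\det(M_C/{\cal K})^{-1}(a-1).$$
This again contradicts minimality. {\bf q.e.d.}

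\no{3.4} {\it The form $\tau$.}

By (1.2)(ii), $\sigma:C\to X$ is dominant. We use it to regard $\CC(X)$ as
a subfield of $\KK(C)$. The differential $\beta:M_C\to N$ of $\sigma$
relative to $\PP^2$ is non-zero.

Let $m$ be the {\it least} integer for which there is a non-zero map
${\rm Im}\,\beta\to\OO_C(m)$. By (1), $m\le k-3$. Fix such a map, and let
$D$ be its divisor of zeros. The minimality of $m$ says that
$H^0(\OO_C(D)\otimes\OO_C(-1))=0$. By Riemann--Roch, $\deg D\le g-1+k$,
that is,
$$2\deg D\le k^2-k.\eqno(4)$$

By (3.2), the composition $M_C\to{\rm Im}\,\beta\to\OO_C(m)$ extends to a
1-form
$$\tau=\sum\tau_i\,\delta a_i,\qquad \tau_i\in H^0(\OO_P(m)).$$
In particular $m\ge0$ and $k\ge3$. The restriction $\tau|_{M_C}$ has
kernel $\ker\beta$ and divisor of zeros $D$.

\no{3.5} {\bf Proposition.} {\sl $\tau\wedge\delta\tau=0$ on all of $P$.}

\smallskip
{\bf Proof.} Put $\rho=\delta\tau\in\bigwedge^2V^*\otimes H^0(\OO_P(m))$.
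At the generic point of $C$, the form $\tau|_{M_C}$ is a multiple of the
relative differential of a function from $\CC(X)$. Therefore
$\tau\wedge\rho$ vanishes on $M_C$, that is,
$\varphi\wedge\tau\wedge\rho=0$ along $C$. The forms $\tau$ and $\varphi$
are independent over $\KK(C)$. So we can write
$$\rho=\tau\wedge\lambda+\varphi\wedge\mu,\qquad
\lambda,\mu\in V^*\otimes\KK(C).\eqno(5)$$

{\it Step 1: $\tau\wedge\rho$ is divisible by $F$.}
Suppose that $\tau\wedge\rho\ne0$ in $\bigwedge^3V^*\otimes\KK(C)$. Since
$\dim V>3$, there is $\lambda_0\in V^*$ with
$\lambda_0\wedge\tau\wedge\rho\ne0$ along $C$. Then one of the two forms
$\rho$ and $\rho+\lambda_0\wedge\tau$ has non-zero square along $C$. Call
it $\rho'$. It has the shape (5). Hence its generic rank on $C$ is 4,
and $\varphi$ vanishes on the kernel ${\cal K}_0$ of
$$\rho':V\otimes\OO_C\to V^*\otimes\OO_C(m).$$
So ${\cal K}_0$ is a subbundle of $M_C$ of corank 3, and
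${\cal Q}_0=(V\otimes\OO_C)/{\cal K}_0$ embeds in $V^*\otimes\OO_C(k-1)$.
The form $\rho'\wedge\rho'$ is a non-zero map
$\det{\cal Q}_0\to\OO_C(2m)$, and thus gives a non-zero map
$$\det(M_C/{\cal K}_0)\to\OO_C(2m-k).$$
But $(2m-k)+3\le k-3$, which contradicts (3.3).

{\it Step 2.} Write $\tau\wedge\rho=F\,\Xi$, where the coefficients of the
3-form $\Xi$ have degree $2m-k<k$. Applying $\delta$ gives
$$\rho\wedge\rho=\varphi\wedge\Xi+F\,\delta\Xi .$$
By Step 1, $\rho$ is divisible by $\tau$ over $\KK(C)$, so
$\rho\wedge\rho=0$ along $C$. Hence $\varphi\wedge\Xi=0$ along $C$. By
(2), $\Xi|_C$ is a section of $\bigwedge^2M_C^*(2m-2k)$. This sheaf has no
sections, since $(\bigwedge^2M)(2)$ is globally generated and
$2m-2k+2<0$. So $F$ divides $\Xi$, and $\Xi=0$ by degree. {\bf q.e.d.}

\no{3.6} {\it Formal extension of the section.}

Let ${\cal T}=\ker(\tau:V\otimes\OO_P\to\OO_P(m))$. By (3.5), this sheaf
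of derivations is closed under the Lie bracket. Let $A$ be the completion
of the local ring of $P$ at the generic point of $C$. It is a discrete
valuation ring with uniformizer $F$ and residue field $\KK(C)$. The stalk
$T$ of ${\cal T}$ at that point acts on $A$.

\smallskip
{\bf Lemma.} {\sl
{\rm (i)} Each $z\in\CC(X)\subset\KK(C)$ has a unique lift $j(z)\in A$
killed by $T$. The map $j$ is a homomorphism of $\CC(x,y)$-algebras.

{\rm (ii)} Let $c\in C$ be a closed point and $R=\OO_{P,c}$. There is
$h\in R$, restricting to a local equation of $D$, such that
$j(\OO_{X,\sigma(c)})$ is contained in the $R$-module
$$A_c=\Big\{\sum_{i\ge0}r_i\,(F/h^2)^i:\ r_i\in R\Big\}\subset A .$$}

{\bf Proof.} Choose $v\in M_c$ such that $h=\tau(v)$ restricts to a local
equation of $D$. Choose $u\in V\otimes R$ with $uF=1$, and put
$$\xi=u-\frac{\tau(u)}{h}\,v .$$
Then $\xi\in T$ and $\xi F=1$. The Taylor series
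$$w\mapsto\sum_{i\ge0}\frac{(-F)^i}{i!}\,\xi^i(w)\eqno(6)$$
is a ring endomorphism of $A$. It kills $F$, is the identity modulo $F$,
and takes values in $\ker\xi$. Also, zero is the only proper ideal of $A$
stable under $\xi$. Hence every element of $\KK(C)$ has a unique lift
killed by $\xi$, and this lifting is a homomorphism of
$\CC(x,y)$-algebras. Let $j$ be its restriction to $\CC(X)$.

The module $T$ is generated by $\xi$ and $T_0=\{\eta\in T:\eta F=0\}$, and
$[\xi,T_0]\subset T_0$. Fix $z\in\CC(X)$, and consider the ideal of $A$
generated by the elements $\eta\,j(z)$, $\eta\in T_0$. It is stable under
$\xi$, because $\xi\eta\,j(z)=[\xi,\eta]\,j(z)$. It is proper, because
$\eta|_C\in\ker\beta$ kills $\CC(X)$. So this ideal is zero, and $T$ kills
$j(z)$. This proves (i). In particular $j$ does not depend on $c$ or
$\xi$.

If $z\in\OO_{X,\sigma(c)}$, its image in $\OO_{C,c}$ lifts to some
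$w\in R$. Since $\xi(h^{-i}R)\subset h^{-i-2}R$, we have
$\xi^i(w)\in h^{-2i}R$. Now (ii) follows from (6). {\bf q.e.d.}

\no{3.7} {\bf Lemma.} {\sl The subfield
$\LL=\KK\cdot j(\CC(X))$ of the fraction field of $A$ is a finite extension
of $\KK(x,y)$.}

\smallskip
{\bf Proof.} The maps $j$ and $\KK\to A$ define a morphism
$\hat\sigma:{\rm Spec}\,A\to X_\KK$, and $\LL$ is the function field of
the closure of its image. Since $\LL\supset\KK(x,y)$, it suffices to show
that $\hat\sigma$ is not dominant.

Suppose that it is dominant. Let ${\cal H}$ be an ample line bundle on $X$,
and put $b=\deg\sigma^*{\cal H}$. Filter
$E_\ell=H^0(X,{\cal H}^\ell)\otimes\KK$ by the order of vanishing of the
pull-back under $\hat\sigma$. By dominance, every non-zero element has
finite order. The leading term of an element of order $i$ is a rational
section of $\sigma^*{\cal H}^\ell\otimes\OO_C(-ik)$.

We claim that its poles are bounded by $2iD$. Trivialize ${\cal H}$ at
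$\sigma(c)$. By (3.6)(ii) the pull-back lies in $A_c$. If the first
coefficient of a series in $A_c$ is divisible by $F=h^2\cdot(F/h^2)$, the
first term can be absorbed into the next one. So an element of $A_c$ of
order $i$ is given by a series starting with $r_i(F/h^2)^i$. This proves
the claim.

By (4), the $i$-th graded piece of $E_\ell$ thus embeds in the space of
sections of a line bundle on $C$ of degree
$$\ell b-i(k^2-2\deg D)\le\ell b-ik .$$
Summing over $i$ gives $\dim E_\ell=O(\ell^2)$. This is absurd, since
$\dim X=3$. {\bf q.e.d.}

\no{3.8} {\bf Lemma.} {\sl $\LL=\KK(x,y)$.}

\smallskip
{\bf Proof.} Let $Y_0$ be the normalization of $P$ in $\LL$. It is the
generic fiber of a normal complex variety over a model of $\KK$.
A normal complex variety has a projective resolution to which all local
vector fields lift, namely the functorial resolution [GKK, \S4].
Let $Y\to Y_0$ be induced by such a resolution, and let $q:Y\to P$ be the
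projection.

The valuation of $A$ restricts to a valuation of $\LL$ with uniformizer
$F$ and residue field $\KK(C)$. Its center is a curve $C'\subset Y$ which
maps birationally, hence isomorphically, onto $C$. The map $q$ is \'etale
at the generic point of $C'$. The field $\KK$ is algebraically closed in
$\KK(C)$, hence in $\LL$. So $Y$ is a smooth, geometrically connected
projective surface over $\KK$.

\smallskip
{\it Step 1: local sections of ${\cal T}$ lift to regular vector fields
on $Y$.}
Let $\eta$ be such a section, extended to a derivation of $\LL$. By (3.6)
it kills $j(\CC(X))$. Choose $z\in j(\CC(X))$ generating $\LL$ over
$\KK(x,y)$. Since $\eta z=0$, the derivation $\eta$ kills the coefficients
of the monic minimal polynomial of $z$, and also its discriminant.

Let $t=0$ be a component of the branch divisor of $Y_0\to P$ which meets
the domain of $\eta$. Along it, one of the coefficients has a pole or
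the discriminant has a zero. So $\eta$ kills a function $wt^i$ with $w$ a
unit and $i\ne0$. It follows that $\eta t\in(t)$. Thus $\eta$ is tangent
to the branch divisor, and is therefore regular on $Y_0$ in codimension
one. By normality it is regular on $Y_0$, and so it lifts to $Y$.

\smallskip
{\it Step 2: an adjoint section.}
Suppose that $\deg q\ge2$. Let $H\subset Y$ be the preimage of a general
line. It is a smooth, geometrically connected curve with $H^2=\deg q\ge2$.
Therefore $K_H+H|_H$ has no base points. By Kawamata--Viehweg vanishing
$H^1(Y,K_Y+H)=0$, so the sections of $K_H+H|_H$ extend to sections of
$K_Y+2H$. Since $H$ meets $C'$, there is
$$f\in H^0(Y,K_Y+2H)$$
which does not vanish identically on $C'$. Using
$q^*\OO_P(-3)\to\omega_Y$, regard $f$ as a rational section of
$q^*\OO_P(-1)$. It restricts to a non-zero rational section of $\OO_C(-1)$
on $C'\cong C$.

\smallskip
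{\it Step 3: the rational map $f\tau|_{M_C}:M_C\to\OO_C(m-1)$ is regular.}
Let $c\in C$ be a closed point in the chart $(x,y)$, and let
$R=\OO_{P,c}$. In this step we use differential forms over $\CC$, and write
$\tau=\sum\tau_i\,da_i$. The form of top degree
$$\Omega=f\,dx\wedge dy\wedge da_0\wedge\dots\wedge da_\nu$$
is regular on the preimage of the chart in $Y$.

The module ${\cal T}_c$ is the kernel of a map of free modules over the
two-dimensional regular local ring $R$. Hence it is free; let
$\eta_1,\dots,\eta_\nu$ be a basis. Put
$$\tau'=\iota_{\eta_1}\cdots\iota_{\eta_\nu}
(da_0\wedge\dots\wedge da_\nu)\in V^*\otimes R .$$
This 1-form kills ${\cal T}_c$. It has no zeros in codimension one,
because $(V\otimes R)/{\cal T}_c$ is torsion-free. Therefore
$\tau\in R\,\tau'$. By Step 1, the form
$$\iota_{\eta_1}\cdots\iota_{\eta_\nu}\Omega=f\,dx\wedge dy\wedge\tau'$$
is regular near $q^{-1}(c)$. Hence so is $f\,dx\wedge dy\wedge\tau$, and
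its pull-back to $C'\cong C$ is regular at $c$. The sequence
$$0\to\OO_C\,dx\oplus\OO_C\,dy\to\Omega^1_{C/\CC}\to M_C^*\to0$$
is locally split. So $f\tau|_{M_C}$ is regular at $c$.

\smallskip
We have obtained a non-zero map $M_C\to\OO_C(m-1)$ with kernel
$\ker\beta$. This contradicts the minimality of $m$. Hence $\deg q=1$.
{\bf q.e.d.}

\no{3.9} {\it End of the proof of Theorem (2.1).}

Let $B$ be a complex variety with function field $\KK$. By (3.8), $j$
defines a rational map $B\times\PP^2\dashrightarrow X$ over $\PP^2$. Its
restriction to a general $\{b\}\times\PP^2$ is a rational section of $p$.
This contradicts (1.2)(i), and Theorem (2.1) is proved.

\head{4. The parity of the divisor $L(\Gamma)$.}

From now on $\Delta$ is smooth, $d\ge4$, and $k=d-3$. The lines in the
singular fibers of $p$ are parameterized by a connected \'etale double
cover $\pi:\tilde\Delta\to\Delta$. For a section $\Gamma$ over
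$C\in U_{d-3}$, we regard $L(\Gamma)$ as an effective divisor on
$\tilde\Delta$. Its image $\pi_*L(\Gamma)=C\cdot\Delta$ is a canonical
divisor of $\Delta$.

\no{4.1} {\bf Theorem.} {\sl For every $C\in U_{d-3}$ and every section
$\Gamma$ of $S_C$,
$$h^0(\tilde\Delta,\OO(L(\Gamma)))\equiv
\textstyle\frac12(-K_X)^3-K_X\cdot\Gamma\pmod 2 .$$}

{\bf Proof.} Put $L=L(\Gamma)$, and let $\bar L$ be the conjugate divisor.
We construct a symmetric resolution of $\pi_*\OO(\bar L)$ on the plane.

\smallskip
{\it Step 1: a quadratic form of rank 4.}
Locally over $\PP^2$, in the analytic topology, $X$ is given by
$uv=tw^2$, where $t$ is a local equation of $\Delta$. Near a point of $C$
we may assume that $\Gamma$ is the section $(u:v:w)=(1:0:0)$ over $C$.
Indeed, $\Gamma$ extends to a local section of $p$ in the smooth locus,
and the corresponding isotropic vector lies in a hyperbolic plane.

Let ${\cal E}=p_*\omega_{X/\PP^2}^{-1}$ be the rank 3 bundle of vertical
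vector fields. In the chart $w=1$ its sections are
$$\vartheta=(\alpha u+b+\gamma v)(u\partial_u-v\partial_v),$$
where $\alpha,b,\gamma$ are functions on the base. On a smooth fiber
$\vartheta=(\alpha u^2+bu+\gamma t)\partial_u$, and its eigenvalues at its
zeros are $\pm\sqrt{b^2-4\alpha\gamma t}$. Therefore
$${\rm Nr}(c,\vartheta)=c^2-b^2+4\alpha\gamma t$$
is a globally defined quadratic form on ${\cal B}=\OO\oplus{\cal E}$. (It
is the reduced norm of the even Clifford algebra.) Its discriminant is
$2\Delta$, so $c_1({\cal E})=-d$.

On a singular fiber, the eigenvalue of $\vartheta$ at the node is $b$
along the line $v=0$, and $-b$ along the line $u=0$. Adding $c$ to these
eigenvalues defines a global map
$${\rm ev}:{\cal B}\to\pi_*\OO_{\tilde\Delta},\qquad
(c,\vartheta)\mapsto(c+b,\ c-b).$$

{\it Step 2: modification along $\Gamma$.}
Let ${\cal I}\subset{\cal B}$ consist of the pairs $(c,\vartheta)$ such that
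$\vartheta$ vanishes along $\Gamma$ and has eigenvalue $c|_C$ there.
In the coordinate $u'=1/u$ we have
$\vartheta=-(\alpha+bu'+\gamma tu'^2)\partial_{u'}$. So ${\cal I}$ is
defined by the conditions $\alpha|_C=(c+b)|_C=0$, and there is an exact
sequence
$$0\to\OO_C\to{\cal B}/{\cal I}\to N_\Gamma\to0.\eqno(7)$$
Let $F$ be the equation of $C$. Write $c+b=Fc_1$, $c-b=c_2$ and
$\alpha=F\alpha_1$. Then $c_1,c_2,\alpha_1,\gamma$ are local coordinates
on the vector bundle ${\cal I}$, and
$${\rm Nr}/F=c_1c_2+4t\alpha_1\gamma,\qquad {\rm ev}=(Fc_1,\ c_2).$$
The section $\Gamma$ meets the line $v=0$, and $C$ is transverse to
$\Delta$. Hence ${\rm ev}({\cal I})=\pi_*\OO(-L)$.

On ${\cal W}={\cal I}(k)$ the form ${\rm Nr}/F$ takes values in $\OO(k)$.
Its inverse matrix, multiplied by the equation of $\Delta$, is a regular
symmetric map ${\cal W}^*(k-d)\to{\cal W}$. The image of this map is given
by $c_1\equiv c_2\equiv0$ mod $t$, so it is the kernel of ${\rm ev}$.
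Now $k-d=-3$ and $\OO_{\tilde\Delta}(k)=\OO(L+\bar L)$. We obtain a
symmetric resolution
$$0\to{\cal W}^*\otimes\omega_{\PP^2}\to{\cal W}\to\pi_*\OO(\bar L)\to0 .$$

{\it Step 3: the parity.}
By Serre duality, the map
$H^1({\cal W}^*\otimes\omega_{\PP^2})\to H^1({\cal W})$ is a bilinear form
on its source. It is the cup product of two classes of degree 1, followed
by a symmetric pairing. So it is skew, and its rank is even. The
cohomology sequence gives, modulo 2,
$$h^0(L)=h^0(\bar L)\equiv h^0({\cal W})-h^2({\cal W})+h^1({\cal W})
\equiv\chi({\cal W}).$$
By (7), $\chi({\cal W})\equiv\chi({\cal B}(k))+\Gamma^2$. Moreover,
$$\chi({\cal B}(k))-\chi({\cal B})=\chi({\cal B}(k)|_C)
=4\chi(\OO_C(k))-d(d-3)$$
is even. Riemann--Roch on $X$ gives
$\chi({\cal E}(3))=\chi(X,-K_X)=\frac12(-K_X)^3+3$. Restriction to a smooth
cubic gives $\chi({\cal E}(3))-\chi({\cal E})=27-3d$. Hence
$$\chi({\cal B})=\textstyle\frac12(-K_X)^3+3d-23 .$$
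Since $\Gamma^2=-K_X\cdot\Gamma-3d+9$, the theorem follows. {\bf q.e.d.}

\head{5. The Abel--Jacobi maps $\Phi_+$ and $\Phi_-$.}

{\bf (5.1)} {\it The Prym variety and the two families.}

Put $n=d(d-3)/2$, so that $\Delta$ has genus $n+1$. We use two known facts.

\smallskip
(a) (See [M2] and [B2, (3.1)]; note that $\Delta$ is not hyperelliptic.)
The line bundles on $\tilde\Delta$ with norm $\omega_\Delta$ form two
translates $P_0,P_1$ of the Prym variety, indexed by $h^0$ mod 2. The
effective divisors in these classes form two irreducible varieties
$W_0,W_1$. The map $W_1\to P_1$ is birational. The map $W_0\to P_0$ has a
theta divisor as its image, and $\PP^1$ as its general fiber.

\smallskip
(b) (See [B1, Chapters II and III]; see also [FJSVV, Theorem 1.1].) The
family of lines parameterized by $\tilde\Delta$ defines a homomorphism
$CH^2(X)\to{\rm Pic}\,\tilde\Delta$, which sends $\Gamma$ to
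$\OO(L(\Gamma))$. On algebraically trivial cycles it is the Abel--Jacobi
map, followed by an isomorphism of principally polarized abelian
varieties from $J(X)$ to the Prym variety. In particular $\dim J(X)=n$.

\smallskip
Let $U\subset U_{d-3}$ be as in (2.1). Its curves have genus
$g=(d-4)(d-5)/2$. Define
$${\cal C}_-=\{\Gamma:\ p(\Gamma)\in U,\ \Gamma^2=g-1\},\qquad
{\cal C}_+=\{\Gamma:\ p(\Gamma)\in U,\ \Gamma^2=g\},$$
as open subschemes of the relative Hilbert scheme of the surfaces $S_C$.
By (2.3), their closures are the families of isolated and of non-isolated
minimal sections of [I, (4.1.2)]. Finally, let
$$\varepsilon=\varepsilon(X)\in\{0,1\},\qquad
\varepsilon\equiv\textstyle\frac12(-K_X)^3+n\pmod2 .$$

\no{5.2} {\bf Theorem.} {\sl Let $p:X\to\PP^2$ be any standard conic bundle
with smooth discriminant of degree $d\ge4$. Then ${\cal C}_-$ is smooth of
pure dimension $n$, and ${\cal C}_+$ is smooth and irreducible of dimension
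$n+1$. Each family consists of algebraically equivalent curves, so the
Abel--Jacobi maps $\Phi_\pm:{\cal C}_\pm\to J(X)$ are defined up to
translation.

\smallskip
{\rm (i)} Let $\varepsilon=0$. Then $\Phi_-$ maps every component of
${\cal C}_-$ dominantly to the same translate of $\Theta$. Its general
fiber is an \'etale cover of degree $2^g$ of a dense open subset of $\PP^1$.
The map $\Phi_+$ is dominant. Its general fiber is a dense open subset of
a smooth connected projective curve of genus $2^g(g-1)+1$.

\smallskip
{\rm (ii)} Let $\varepsilon=1$. Then every component of ${\cal C}_-$
dominates $J(X)$, and $\deg\Phi_-=2^g$. The map $\Phi_+$ dominates a
translate of $\Theta$. Its general fiber is a smooth irreducible surface,
fibered over a dense open subset of $\PP^1$ in irreducible curves of
geometric genus $2^g(g-1)+1$.}

\smallskip
{\bf Proof.} By (2.1), ${\cal C}_-$ and ${\cal C}_+$ are smooth over $U$, of
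relative dimensions 0 and 1. Also $\dim U=n$. Let $W_i^U\subset W_i$ be the
part lying over $U\subset|\omega_\Delta|$. It is \'etale over $U$.
Therefore the morphism
$$\psi:{\cal C}_-\sqcup{\cal C}_+\to W_0^U\sqcup W_1^U,\qquad
\Gamma\mapsto L(\Gamma),$$
is smooth. It is surjective by (2.3).

By (1.1), $-K_X\cdot\Gamma=g-1+3(d-3)=n$ on ${\cal C}_-$, and
$-K_X\cdot\Gamma=n+1$ on ${\cal C}_+$. Theorem (4.1) now gives
$$\psi({\cal C}_-)=W_\varepsilon^U,\qquad
\psi({\cal C}_+)=W_{1-\varepsilon}^U .$$
By (2.3)(i), the first map is \'etale with $2^g$ points in every fiber,
so it is a finite \'etale cover. By (2.3)(ii), the fiber of the second map
over $L$ is a dense open subset of $Q_L$. Hence ${\cal C}_+$ is irreducible.

Two sections in the same fiber of $\psi$ meet the same lines and have the
same self-intersection. On $S_C$ they therefore differ by the pull-back of
a divisor class of degree 0 on $C$ (cf. the proof of [I, (4.4)]). So they
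are algebraically equivalent. Every component of ${\cal C}_-$ maps onto
$W_\varepsilon^U$, hence all members of ${\cal C}_-$ are algebraically
equivalent. The same holds for the irreducible family ${\cal C}_+$.

By (5.1)(b), the maps $\Phi_\pm$ are, up to translation, the compositions
of $\psi$ with the maps $W_i\to P_i$. The assertions (i) and (ii) now
follow from (5.1)(a). {\bf q.e.d.}

\smallskip
This proves Theorem B. We do not decide whether ${\cal C}_-$ is irreducible
for $d\ge6$.

\head{6. Examples.}

{\bf (6.1)} {\it The six threefolds of} [I, \S6].

For each of them, Theorem (5.2) recovers Iliev's answer from the
anticanonical degree alone.

\begin{center}
\begin{tabular}{lcccc}
$X$ & $d$ & $n$ & $(-K_X)^3$ & family over $\Theta$\\ \hline
double $\PP^2\times\PP^1$, branched in bidegree $(2,2)$ & 4 & 2 & 24 & ${\cal C}_-$\\
two quadrics in $\PP^5$, a conic blown up & 4 & 2 & 22 & ${\cal C}_+$\\
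cubic threefold, a line blown up & 5 & 5 & 18 & ${\cal C}_-$\\
the Fano threefold $X_{16}$ of [I, (6.4)] & 5 & 5 & 16 & ${\cal C}_+$\\
bidegree $(2,2)$ in $\PP^2\times\PP^2$ & 6 & 9 & 12 & ${\cal C}_+$\\
quartic double solid, a node blown up & 6 & 9 & 14 & ${\cal C}_-$
\end{tabular}
\end{center}

\no{6.2} {\it Divisors of bidegree $(a,2)$ in $\PP^2\times\PP^2$.}

Let $X$ be such a divisor, with $a\ge2$ and with $X$ and $\Delta$ smooth.
Here $d=3a$ and $(-K_X)^3=3(3-a)(6-a)$. So
$$\textstyle\frac12(-K_X)^3+n=6a^2-18a+27$$
is odd, and ${\cal C}_+$ parameterizes $\Theta$ for every $a$.

\no{6.3} {\it Double covers of $\PP^2\times\PP^1$ branched in bidegree
$(2a,2)$.}

Assume again that $X$ and $\Delta$ are smooth. Here $d=4a$,
$(-K_X)^3=6(3-a)^2$, and $n$ is even. Thus $\Theta$ is parameterized by
${\cal C}_-$ for odd $a$, and by ${\cal C}_+$ for even $a$.

For $a=2$ we get a Fano threefold with $\dim J(X)=20$ and $g=6$. Its
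isolated minimal sections cover $J(X)$ with degree 64. The general fiber
of ${\cal C}_+\to\Theta$ is a surface with a pencil of curves of genus 321.

\bigskip\bigskip
\centerline{\sc References}
\bigskip
{\parskip=3pt

[B1] A.~Beauville, {\it Vari\'et\'es de Prym et jacobiennes
interm\'ediaires.} Ann. Sci. E.N.S., 10 (1977), 309--391.

[B2] A.~Beauville, {\it Vector bundles on the cubic threefold.}
Contemp. Math., 312 (2002), 71--86; arXiv:math/0005017.

[Bo] J.-B.~Bost, {\it Algebraic leaves of algebraic foliations over number
fields.} Publ. Math. IHES, 93 (2001), 161--221.

[CCFM] A.~Calabri, C.~Ciliberto, F.~Flamini, R.~Miranda, {\it Non-special
scrolls with general moduli.} arXiv:0712.2105.

[EPW] D.~Eisenbud, S.~Popescu, C.~Walter, {\it Lagrangian subbundles and
codimension 3 subcanonical subschemes.} Duke Math. J., 107 (2001), 427--467.

[FJSVV] S.~Frei, L.~Ji, S.~Sankar, B.~Viray, I.~Vogt, {\it Curve classes on
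conic bundle threefolds and applications to rationality.} arXiv:2207.07093.

[FL] W.~Fulton, R.~Lazarsfeld, {\it On the connectedness of degeneracy loci
and special divisors.} Acta Math., 146 (1981), 271--283.

[Gh] F.~Ghione, {\it Quelques r\'esultats de Corrado Segre sur les surfaces
r\'egl\'ees.} Math. Ann., 255 (1981), 77--95.

[GKK] D.~Greb, S.~Kebekus, S.~Kov\'acs, {\it Extension theorems for
differential forms and Bogomolov--Sommese vanishing on log canonical
varieties.} Compositio Math., 146 (2010), 193--219.

[Gr] M.~Green, {\it A new proof of the explicit Noether--Lefschetz theorem.}
J. Diff. Geom., 27 (1988), 155--159.

[H] R.~Hartshorne, {\it Cohomological dimension of algebraic varieties.}
Ann. of Math., 88 (1968), 403--450.

[I] A.~Iliev, {\it Minimal sections of conic bundles.}
arXiv:alg-geom/9505031.

[IM] A.~Iliev, D.~Markushevich, {\it The Abel--Jacobi map for a cubic
threefold and periods of Fano threefolds of degree 14.} Doc. Math., 5 (2000),
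23--47.

[K] A.~Kuznetsov, {\it Quadric bundles and hyperbolic equivalence.}
arXiv:2108.01546.

[Lau] G.~Laumon, {\it Un analogue global du c\^one nilpotent.}
Duke Math. J., 57 (1988), 647--671.

[La1] R.~Lazarsfeld, {\it A Barth-type theorem for branched coverings of
projective space.} Math. Ann., 249 (1980), 153--162.

[La2] R.~Lazarsfeld, {\it Positivity in Algebraic Geometry I.}
Springer-Verlag (2004).

[M1] D.~Mumford, {\it Theta characteristics of an algebraic curve.}
Ann. Sci. E.N.S., 4 (1971), 181--192.

[M2] D.~Mumford, {\it Prym varieties I.} In: Contributions to Analysis,
Academic Press (1974), 325--350.

[N] M.~Nagata, {\it On self-intersection number of a section on a ruled
surface.} Nagoya Math. J., 37 (1970), 191--196.

[Vi] A.~Vitter, {\it Restricting semistable bundles on the projective plane
to conics.} arXiv:math/0310076.

[Vo] C.~Voisin, {\it On a conjecture of Clemens on rational curves on
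hypersurfaces.} J. Diff. Geom., 44 (1996), 200--213.
\par}

\end{document}
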